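\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{qA}{Question 1}
\newtheorem*{qB}{Question 2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{tab}[thm]{Table}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The Wecken problem for spheres]{Odd-primary Kervaire invariants and the Wecken problem for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M20, 55Q40; Secondary 55P35, 55Q51, 57R19}

\begin{abstract}
The Nielsen number of two maps $S^m\to N^n$ is a lower bound for their minimum number of coincidence components. We prove that this bound is sharp for all $m$ and all $n$-manifolds $N$ if and only if $n\leqslant 4$. For every $n\geqslant5$ it fails to be sharp in infinitely many codimensions, even when $N$ is simply connected and one map is constant. This answers a question of Koschorke. For odd $n\geqslant 5$ and suitable fixed $m$, the minimum number can be any positive integer while the Nielsen number vanishes. For a family of rational homology spheres we reduce both numbers to the homotopy theory of a Moore space. In the first critical dimension the missing obstruction is the Kervaire invariant at an odd prime.
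\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $f_1,f_2:S^m\to N$ be maps into a connected smooth $n$-manifold without boundary, and let $C(f_1,f_2)\subset S^m$ be the set of points where they agree. How far this set can be simplified by homotopies is measured by the minimum number
\[
MCC(f_1,f_2):=\min\{\#\pi_0(C(f_1',f_2'))\mid f_1'\sim f_1,\ f_2'\sim f_2\}.
\]
The pair is \emph{loose} if this number is zero. A generic coincidence manifold carries a framing and a map to the loop space $\Omega N$. From these data Koschorke \cite{Ko2} obtained, for $m,n\geqslant 2$, an invariant
\[
\omega^\#(f_1,f_2)\in\pi_m(S^n\wedge(\Omega N)^+).
\]
The Nielsen number $N^\#(f_1,f_2)$ counts the path components of $\Omega N$ which contribute nontrivially to it. It never exceeds $MCC(f_1,f_2)$.

\begin{defn}
$(S^m,N)$ has the \textbf{Wecken property} if $MCC(f_1,f_2)=N^\#(f_1,f_2)$ for all $f_1,f_2:S^m\to N$.
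\end{defn}

This property holds in the stable range $m<2n-2$ (\textit{cf.} \cite{Ko1}). Koschorke and Randall \cite[Question I]{KR} ask when the two numbers differ. We consider their question for spherical domains and arbitrary targets.

\begin{qA}
For which $n$ does the Wecken property hold for all $m$ and all $n$-manifolds $N$?
\end{qA}

Gon\c{c}alves and Randall \cite{GR1,GR2} and Koschorke and Randall \cite{KR} found failures for $N=S^n/\Z_2$, detected by Hopf and Kervaire invariants. In all of these $n$ is even, the two maps are homotopic, the obstruction is $2$-primary, and the two numbers differ by one.

The other basic setting is the \emph{root case}, where $f_2$ is a constant map $*$. Here $\deg^\#:=\omega^\#(-,*)$ is known to be a complete obstruction when $m<2n-2$, when $n\leqslant2$, and when $N$ is a sphere or a projective space \cite{Ko2}. Let $i:N_0\subset N$ be the inclusion of the complement of an open ball. The following is Question 1.12 of \cite{Ko3}; it is raised again in connection with Question B of \cite{Ko4}.

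\begin{qB}
Is the sequence
\[
\pi_m(N_0)\xrightarrow{\ i_*\ }\pi_m(N)\xrightarrow{\ \deg^\#\ }\pi_m(S^n\wedge(\Omega N)^+)
\]
always exact? Equivalently, is $(f,*)$ loose whenever $N^\#(f,*)=0$?
\end{qB}

We answer both questions.

\begin{thm}\label{main}
$(S^m,N)$ has the Wecken property for all $m\geqslant1$ and all $n$-manifolds $N$ if and only if $n\leqslant4$.
\end{thm}

The counterexamples are easy to describe. Throughout the paper $p$ is an odd prime, $P^k=S^{k-1}\cup_pe^k$ is the Moore space, and $q:P^k\to S^k$ is the pinch map. For $n\geqslant5$ embed a $3$-dimensional polyhedron of the homotopy type of $P^3$ in $S^{n+1}$. Let $N(n,p)$ be the boundary of a smooth regular neighbourhood. This is a simply connected rational homology $n$-sphere. Put
\[
n':=\begin{cases}n&\text{if $n$ is odd,}\\ 2n-1&\text{if $n$ is even.}\end{cases}
\]

\begin{thm}\label{roots}
Let $n\geqslant5$ and $m=n'-2+(2p-2)s$, where $s$ is sufficiently large and prime to $p$. Let $G$ be any finite group acting smoothly and freely on $S^n$, and let $N=N(n,p)\,\#\,(S^n/G)$. Then there is a map $f:S^m\to N$ such that
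\[
N^\#(f,*)=0\qquad\text{and}\qquad MCC(f,*)=\#G .
\]
\end{thm}

The trivial group gives a negative answer to Question 2, with a simply connected target, in every dimension $n\geqslant5$. If $n$ is odd then every cyclic group can occur. Thus $MCC-N^\#$ is unbounded although $m$ and $n$ are fixed.

These examples come from a calculation which is valid for all $m$.

\begin{thm}\label{reduction}
Let $N=N(n,p)$, $n\geqslant5$. There is a map $g:S^n\to N$ of degree $p$ which induces an isomorphism
\[
\pi_m(S^n)/q_*\pi_m(P^n)\ \cong\ \pi_m(N)/i_*\pi_m(N_0)
\]
for every $m\geqslant2$.

Assume that $n$ is odd. Given $f_1,f_2:S^m\to N$, choose $x\in\pi_m(S^n)$ such that $[f_1]-[f_2]\equiv g\circ x$ modulo $i_*\pi_m(N_0)$. Then
\[
N^\#(f_1,f_2)=\begin{cases}0&\text{if } px=0,\\1&\text{otherwise,}\end{cases}
\qquad
MCC(f_1,f_2)=\begin{cases}0&\text{if $x$ lifts to $P^n$,}\\1&\text{otherwise.}\end{cases}
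\]
\end{thm}

So we have to compare the elements of order $p$ in $\pi_m(S^n)$ with those which lift through the pinch map. The first possible difference occurs for $n=2l+1$ when $m=2lp-1$. In this dimension let $px=0$, and extend $x$ to a map $P^{m+1}\to S^n$. We say that $x$ has \emph{nonzero $p$-primary Kervaire invariant} if the Steenrod power $\mathcal P^l$ acts nontrivially on the bottom class of the mapping cone. For $l\geqslant 2$ the choice of the extension does not matter.

Such an $x$ exists precisely if $l=p^j$ and the class $b_{j-1}$ of the Adams spectral sequence detects an element of order $p$ in the stable stem $2l(p-1)-2$. This is the \emph{strong Kervaire invariant problem at $p$} (\textit{cf.} \cite{Se,Am}). We obtain an odd-primary counterpart of Theorem 1.13 in \cite{KR}.

\begin{thm}\label{kervaire}
Let $N=N(2l+1,p)$, $l\geqslant2$. If $m<2lp-1$, then $(S^m,N)$ has the Wecken property.

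If $m=2lp-1$, then a pair $(f_1,f_2)$ is loose if and only if both $N^\#(f_1,f_2)$ and the $p$-primary Kervaire invariant of the class $x$ in Theorem \ref{reduction} vanish. Hence the Wecken property fails in this dimension if and only if the strong Kervaire invariant problem at $p$ has a positive solution in the stem $2l(p-1)-2$.
\end{thm}

The class $b_0$ detects $\beta_1$, which has order $p$. For $p\geqslant5$ no other $b_j$ survives, by Ravenel \cite{R}. For $p=3$ the class $b_1$ does not survive, while $b_2$ detects an element of order $3$ in the $106$-stem (\textit{cf.} \cite{Am}). According to the recent preprint \cite{O}, the only further survivor at $p=3$ is $b_3$, and it also detects an element of order $3$. We use \cite{O} only for the entry marked $\dagger$ in Table \ref{table}.

\begin{exa}\label{seventeen}
For every $k\geqslant1$ there are a closed $7$-manifold $N$ with fundamental group $\Z/k$ and a map $f:S^{17}\to N$ such that $N^\#(f,*)=0$ and $MCC(f,*)=k$. The map factors through $\beta_1\in\pi_{17}(S^7)$.
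\end{exa}

\begin{tab}\label{table}
The Wecken property for $(S^m,N)$.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
$N$ & $m$ & the Wecken property fails\\\hline
any $N$ with $n\leqslant4$ & any & never\\\hline
$N(2l+1,p)$ & $m<2lp-1$ & never\\\hline
$N(2l+1,p)$, $p\geqslant5$ & $m=2lp-1$ & iff $l=p$\\\hline
$N(2l+1,3)$ & $m=6l-1$ & iff $l=3,27$ or $81$ $(\dagger)$\\\hline
$N(n,p)$, $n\geqslant 5$ & $n'-2+(2p-2)s$, $s\gg0$, $p\nmid s$ & always\\\hline
\end{tabular}
\end{center}
\end{tab}

For simply connected targets, torsion is the only source of such failures.

\begin{prop}\label{rational}
Let $N$ be simply connected, $m\geqslant2$ and $n\geqslant3$. If $N^\#(f_1,f_2)=0$, then $(k[f_1],k[f_2])$ is loose for some $k\geqslant1$.
\end{prop}

The homotopy theory which we use is due to Cohen, Moore and Neisendorfer \cite{CMN1,CMN2,N1}, Thompson \cite{Th} and Selick \cite{Se}. The surjectivity of $i_*$ has been studied under the name of \emph{inertness} of the top cell (\textit{cf.} \cite{HL,BT,H}). Beben and Wu \cite{BW} found loop space decompositions of highly connected manifolds which are close in spirit to the first part of Theorem \ref{reduction}. Question 2 concerns the finer problem whether the cokernel of $i_*$ is detected by $\deg^\#$.

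We do not settle the case $(m,n)=(254,128)$ left open in \cite{KR}. The element $\theta_6$ is now known to exist \cite{LWX}, but that case requires a $\theta_6$ of order two.

\section{Minimum numbers and Nielsen numbers}

In this section $m\geqslant2$. We write $[d]$ for a selfmap of degree $d$ of a sphere, and $E$ for suspension. We need three results of Koschorke.

\begin{enumerate}
\item[(K1)] If $n\neq2$, then $MCC(f_1,f_2)\leqslant\#\pi_1(N)$ (\textit{cf.} \cite{Ko2} or \cite[Section 3]{Ko5}).
\item[(K2)] For $n\geqslant 2$, all pairs $f_1,f_2:S^m\to N$ are loose if $N$ is noncompact, if $\pi_1(N)$ is infinite, or if $i_*:\pi_m(N_0)\to\pi_m(N)$ is onto \cite[1.3 and 2.1]{Ko3}.
\item[(K3)] If $\chi(N)=0$ or if $E:\pi_{m-1}(S^{n-1})\to\pi_m(S^n)$ is injective, then $MCC(f,f)=N^\#(f,f)$ for all $f:S^m\to N$ \cite[Theorem 1.19]{Ko5}.
\end{enumerate}

Let $\wt f_1,\wt f_2$ be liftings of $f_1,f_2$ to the universal cover $\wt N$. The Nielsen classes of $(f_1,f_2)$, with their framings and path data, are the coincidence sets of the pairs $(\wt f_1,\gamma\wt f_2)$, $\gamma\in\pi_1(N)$. Hence
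\begin{equation}\label{cover}
C(f_1,f_2)=\coprod_\gamma C(\wt f_1,\gamma\wt f_2),\qquad
N^\#(f_1,f_2)=\sum_\gamma N^\#(\wt f_1,\gamma\wt f_2).
\end{equation}

For the rest of this section let $N$ be closed and simply connected, with $n\geqslant3$. Let $F$ be the homotopy fibre of the inclusion of the complement of the diagonal in $N\times N$. Denote the connecting homomorphism by
\[
\delta:\pi_m(N)\oplus\pi_m(N)\to\pi_{m-1}(F).
\]
Both spaces fibre over $N$ by the second projection. Therefore $F$ is also the homotopy fibre of $i:N_0\to N$, and $\delta(-,0)$ is the connecting homomorphism of $i$.

The next lemma is a version of Koschorke's Pontryagin--Thom description of $\omega^\#$ (\textit{cf.} \cite[Sections 6 and 7]{Ko2}; compare also \cite{KW}).

\begin{lem}\label{delta}
The pair $(f_1,f_2)$ is loose if and only if $\delta(f_1,f_2)=0$. There is a homotopy equivalence $\Sigma F\simeq S^n\wedge(\Omega N)^+$ which identifies $E\delta(f_1,f_2)$ with $\pm\omega^\#(f_1,f_2)$. In particular, $N^\#(f_1,f_2)=0$ if and only if $E\delta(f_1,f_2)=0$.
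\end{lem}

\begin{proof}
The first claim follows from the exact homotopy sequence, since free and based homotopy classes in $N\times N$ agree.

Let $\Pi$ be the contractible space of paths in $N\times N$ starting at the base point. Then $F\subset\Pi$ consists of the paths which end off the diagonal. The paths which end on the diagonal form a space equivalent to $\Omega N$. Over this space the normal bundle of the diagonal is trivialized by transport along the paths. By excision, the homotopy cofibre $\Sigma F$ of $F\subset\Pi$ is the Thom space $S^n\wedge(\Omega N)^+$.

The pair $(f_1,f_2)$ lifts to a map $(D^m,S^{m-1})\to(\Pi,F)$ with boundary $\delta(f_1,f_2)$. The induced map of cofibres is the suspension of this boundary. For a generic pair it is also the Pontryagin--Thom map of the coincidence manifold, with its framing and its map to $\Omega N$.
\end{proof}

\begin{cor}\label{Hspace}
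If $F$ is an $H$-space, then $(S^m,N)$ has the Wecken property.
\end{cor}

\begin{proof}
A connected $H$-space $F$ is a retract of $\Omega\Sigma F$, so $E$ is injective. Thus $MCC$ and $N^\#$ vanish together. By (K1) neither exceeds $1$.
\end{proof}

\begin{prop}\label{nielsen}
Let $g:S^n\to N$ have degree $p$, and let $x\in\pi_m(S^n)$. If $px=0$, then $N^\#(g\circ x,*)=0$. If $n$ is odd, the converse holds as well.
\end{prop}

\begin{proof}
Let $D=N\cup_{N_0}N$, and let $s_1,s_2:N\to D$ be the two inclusions. The homotopy fibre of the folding map $D\to N$ is the union, along $F$, of two copies of the path space of $N$. So it is $\Sigma F$. The folding map has a section, hence $\pi_m(\Sigma F)\to\pi_m(D)$ is injective.

Given $f\in\pi_m(N)$, lift it to a disk in the path space with boundary in $F$. The two copies of this disk form a sphere in $\Sigma F$. This sphere represents $\pm E\delta(f,0)$ and maps to $\pm(s_2\circ f-s_1\circ f)$. By Lemma \ref{delta},
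\begin{equation}\label{double}
N^\#(f,*)=0\iff s_1\circ f=s_2\circ f\ \text{ in }\pi_m(D).
\end{equation}
Moreover $\omega^\#(g,*)\in\pi_n(S^n\wedge(\Omega N)^+)\cong\Z$ is the algebraic number of roots, which is $\pm p$. Hence
\[
s_2\circ g=s_1\circ g+p\sigma\qquad\text{for some }\sigma\in\pi_n(D).
\]

Next we observe that
\begin{equation}\label{orderp}
z\in\pi_m(S^k),\ k\geqslant 2,\ pz=0\quad\Longrightarrow\quad[p]\circ z=0 .
\end{equation}
If $k$ is odd, then $S^k$ is an $H$-space at $p$, and $[p]\circ z=pz$. If $k$ is even, Serre's splitting \cite[(13.1)]{T} gives $z=Ez'+[\iota_k,\iota_k]\circ z''$ with $pz'=0$ and $pz''=0$. Then $[p]\circ z=pEz'+[\iota_k,\iota_k]\circ[p^2]\circ z''$, which vanishes by the odd case.

Now assume $px=0$. Hilton's formula \cite[XI, 8.5]{W} gives
\[
s_2\circ g\circ x=s_1\circ g\circ x+\sigma\circ[p]\circ x+\sum_j w_j(s_1\circ g,\,p\sigma)\circ h_j(x).
\]
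Here the $w_j$ are iterated Whitehead products involving both arguments, and the Hopf--Hilton invariants $h_j$ are homomorphisms into homotopy groups of spheres. By multilinearity $w_j(s_1\circ g,p\sigma)=w_j(s_1\circ g,\sigma)\circ[p^{k_j}]$ with $k_j\geqslant1$. Also $p\,h_j(x)=0$. By (\ref{orderp}) all terms except the first vanish, and (\ref{double}) applies.

Conversely, assume that $s_1\circ g\circ x=s_2\circ g\circ x$. Projecting to $D/s_1(N)=S^n$ we get $[p]\circ x=0$. The map $[p]$ is an equivalence after inverting $p$, so $x$ is $p$-primary torsion. For odd $n$ it follows that $px=[p]\circ x=0$.
\end{proof}

\section{Moore spaces and punctured manifolds}

In this section we prove Theorem \ref{reduction}. Homology has coefficients in $\Z/p$ unless indicated otherwise, and $\beta$ is the Bockstein. A \emph{Moore wedge} is a space homotopy equivalent to a wedge, of finite type, of spaces $P^k$ with $k\geqslant3$.

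\begin{lem}\label{wedge}
\begin{enumerate}
\item[(a)] Let $X$ be a Moore wedge and $k\geqslant3$. Then $\Sigma\Omega P^k$, $X\wedge\Omega P^k$, $X\wedge(\Omega P^k)^+$ and $X\wedge(\Omega S^k)^+$ are Moore wedges.
\item[(b)] Let $h:X\to X'$ be a map from a Moore wedge to a simply connected space of finite type which is onto in homology. Let $B\subset\ker\beta\subset\wt H_*(X')$ be a graded subspace which maps isomorphically to $\ker\beta/\operatorname{im}\beta$. Then there are a Moore wedge $Y$ and a map $\psi:Y\to X$ such that $h\psi$ maps $\wt H_*(Y)$ isomorphically onto a complement of $B$.
\item[(c)] If $X'$ in {\rm(b)} is also a Moore wedge, then $h$ has a right homotopy inverse.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (a) follows from James' splitting $\Sigma\Omega\Sigma A\simeq\bigvee_{j\geqslant1}\Sigma A^{\wedge j}$ and from the equivalence $P^a\wedge P^b\simeq P^{a+b}\vee P^{a+b-1}$ for $a\geqslant3$, $b\geqslant2$ (\textit{cf.} \cite{N2}).

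For $k\geqslant3$, every class in $H_k(X)$ is the image of the top class of $P^k$ under some map $P^k\to X$. Indeed, use the inclusions of the summands $P^k$, the composites $P^k\to S^k\subset P^{k+1}$, and sums of such maps. Now choose a complement of $B$ with a basis of the form $\{z_\nu,\beta z_\nu\}$. Lift each $z_\nu$ to $H_*(X)$ and realize the lift by a map from a Moore space. The wedge of these maps proves (b).

In case (c) we have $B=0$, and $h\psi$ is a homotopy equivalence.
\end{proof}

Let $N=N(n,p)$, $K=P^3$ and $L=P^{n-2}$. The embedding used to define $N$ exists: embed a $2$-complex of the homotopy type of $P^2$ in $S^5$, and suspend.

The hypersurface $N$ divides $S^{n+1}$ into the regular neighbourhood $U\simeq K$ and a second piece $U'$. The codimension of the polyhedron is at least $3$, so $N$ and $U'$ are simply connected. By Alexander duality $U'\simeq L$. The two inclusions define a map
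\[
u:N\to K\times L .
\]
The Mayer--Vietoris sequence shows that $u$ induces $\wt H_*(N_0;\Z)\cong\wt H_*(K;\Z)\oplus\wt H_*(L;\Z)$. In particular, $N_0$ has the homotopy type of a complex of dimension $n-2$. The cells of $K\times L$ outside $K\vee L$ have dimension at least $n-1$. So $u|_{N_0}$ deforms to a map into $K\vee L$, and this map is a homotopy equivalence. We may therefore write
\[
N_0=K\vee L,\qquad N=N_0\cup_\alpha e^n,
\]
where $u$ extends the inclusion of the wedge in the product.

Let $Z_0$ and $Z$ be the homotopy fibres of $u|_{N_0}$ and $u$, and let $j:Z_0\to Z$ be the inclusion. Ganea's natural equivalence (\textit{cf.} \cite{N2}) gives $Z_0\simeq\Sigma(\Omega K\wedge\Omega L)$. This is an $(n-3)$-connected Moore wedge. Since $\pi_*(K\vee L)\to\pi_*(K\times L)$ is onto, the groups $\pi_m(Z_0)$ and $\pi_m(Z)$ are the kernels of $u_*$ on $\pi_m(N_0)$ and $\pi_m(N)$. Consequently
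\begin{equation}\label{coker}
\pi_m(Z)/j_*\pi_m(Z_0)\ \cong\ \pi_m(N)/i_*\pi_m(N_0).
\end{equation}

The attaching map $\alpha$ becomes trivial in $K\times L$, so we can regard it as an element of $\pi_{n-1}(Z_0)$. The kernel of the Hurewicz homomorphism on this group is a quotient of $\pi_{n-2}(Z_0)\otimes\Z/2=0$. As $p$ annihilates $\wt H_*(Z_0;\Z)$, we get $p\alpha=0$. Choose an extension $\bar\alpha:P^n\to Z_0$ of $\alpha$.

Since $\pi_n(Z,Z_0)\cong\pi_n(N,N_0)$, the top cell of $N$ lifts to a nullhomotopy of $j\alpha$. It extends $j\bar\alpha$ over the union of $P^n$ with the cone on its bottom sphere. This union is equivalent to $S^n$, and we obtain
\[
\bar g:S^n\to Z\qquad\text{with}\qquad\bar g\circ q\sim j\circ\bar\alpha .
\]
Let $g$ be the composite of $\bar g$ with $Z\to N$. It has degree $p$ for a suitable orientation of $N$. After inverting $p$, the space $N_0$ is contractible and $g$ is an equivalence.

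\begin{lem}\label{retract}
There are maps $r:Z\to S^n$ and $\rho:Z_0\to P^n$ such that $r\circ j\sim q\circ\rho$ and such that $\rho\circ\bar\alpha:P^n\to P^n$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The pair $(S^3\times S^{n-2},S^3\vee S^{n-2})$ is $n$-connected. Hence $(q\times q)\circ u$ deforms into the wedge, relative to $N_0$. Passing to homotopy fibres, we obtain a map $Z\to\Sigma(\Omega S^3\wedge\Omega S^{n-2})$ whose composite with $j$ is $\Sigma(\Omega q\wedge\Omega q)$. Define $r$ by composing it with the evaluation maps
\[
\Sigma\Omega S^3\wedge\Omega S^{n-2}\to S^3\wedge\Omega S^{n-2}=S^2\wedge\Sigma\Omega S^{n-2}\to S^2\wedge S^{n-2}=S^n .
\]
Similarly, let $\rho$ be the composite
\[
\Sigma\Omega K\wedge\Omega L\to K\wedge\Omega L\xrightarrow{q\wedge1}S^2\wedge\Sigma\Omega L\to S^2\wedge L=P^n .
\]
Evaluation is natural, so $r\circ j\sim q\circ\rho$.

Under Ganea's equivalence, the canonical map from $\Sigma Z_0$ to the cofibre $K\wedge L$ of $K\vee L\to K\times L$ is, up to sign, the smash product of the two evaluations. Its composite with $\Sigma\alpha$ is the map $N/N_0\to K\wedge L$ induced by $u$. Hence $\Sigma(\rho\circ\alpha)$ agrees, up to sign, with
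\[
S^n=N/N_0\to K\wedge L\xrightarrow{q\wedge1}S^3\wedge L .
\]
This map pulls a generator of $H^n(S^3\wedge L)$ back to $a\cup b\in H^n(N)$, where $a\in H^3(K)$ and $b\in H^{n-3}(L)$ are generators.

We have $H^{n-3}(N)=H^{n-3}(K)\oplus H^{n-3}(L)$, and all products in $\wt H^*(K)$ vanish. So Poincar\'e duality forces $a\cup b\neq0$. Therefore $\rho\circ\alpha$ generates $\pi_{n-1}(P^n)=\Z/p$, and $\rho\circ\bar\alpha$ is a homology equivalence.
\end{proof}

\begin{prop}\label{inj}
Let $x\in\pi_m(S^n)$. Then $g\circ x\in i_*\pi_m(N_0)$ if and only if $x\in q_*\pi_m(P^n)$.
\end{prop}

\begin{proof}
The condition on $x$ is sufficient, since $g\circ q$ factors through $N_0$.

Conversely, assume $g\circ x\in i_*\pi_m(N_0)$. Inverting $p$ we see that $x$ is $p$-primary torsion. By (\ref{coker}), $\bar g\circ x=j\circ y$ for some $y\in\pi_m(Z_0)$. Put $\theta=\rho\circ\bar\alpha$, and let $k$ be the degree of $r\circ\bar g$. Then $[k]\circ q\sim q\circ\theta$. Looking at $H^n(P^n;\Z)=\Z/p$, we find that $k$ is prime to $p$. With $y'=\theta^{-1}\circ\rho\circ y$ we obtain
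\[
[k]\circ x=r\circ j\circ y=q\circ\theta\circ y'=[k]\circ q\circ y' .
\]
Since $[k]$ is a $p$-local equivalence, $x=q\circ y'$.
\end{proof}

\begin{prop}\label{surj}
$\pi_m(N)=i_*\pi_m(N_0)+g_*\pi_m(S^n)$.
\end{prop}

\begin{proof}
This is clear after inverting $p$. By (\ref{coker}) it remains to show that $\pi_m(Z)=j_*\pi_m(Z_0)+\bar g_*\pi_m(S^n)$ after localizing at $p$.

Let $\Gamma=\Omega K\times\Omega L$, which acts on $Z_0$ and $Z$, and put $R=H_*(\Gamma)$. By the Bott--Samelson theorem, $R$ is the tensor product of two tensor algebras, each on a pair of generators $v,\beta v$. Thus $R$ has no zero divisors, and its $\beta$-homology is $\Z/p$, in degree $0$.

The base $K\vee L$ is a suspension, so $H_*(Z_0,\Gamma)\cong\wt H_*(K\vee L)\otimes R$ is a free right $R$-module. The fibre inclusion $\Gamma\to Z_0$ is nullhomotopic, because $\Omega(K\vee L)\to\Gamma$ has a right homotopy inverse. Hence $\wt H_*(Z_0)$ embeds in this free module.

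Likewise, $H_*(Z,Z_0)$ is a free $R$-module on one generator of degree $n$. The boundary of this generator is the Hurewicz image $\hat\alpha$ of $\alpha$, which is nonzero by Lemma \ref{retract}. So the boundary homomorphism is injective, and we have an exact sequence
\[
0\to\hat\alpha R\to\wt H_*(Z_0)\xrightarrow{j_*}\wt H_*(Z)\to0,
\]
where $\hat\alpha R$ is free on $\hat\alpha$. This is a sequence of complexes under $\beta$, and the middle term is acyclic. Therefore the $\beta$-homology of $\wt H_*(Z)$ is $\Z/p$, in degree $n$. The Bockstein of $\bar\alpha_*[P^n]$ is $\pm\hat\alpha$, so this homology is generated by $j_*\bar\alpha_*[P^n]=\bar g_*[S^n]$.

Lemma \ref{wedge}(b) now provides a Moore wedge $Y$ and a map $\psi:Y\to Z_0$ such that
\[
(\bar g,j\psi):S^n\vee Y\to Z
\]
is a $p$-local equivalence. Its composite with $q\vee1:P^n\vee Y\to S^n\vee Y$ is $j\circ(\bar\alpha,\psi)$. So it suffices to prove that
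\begin{equation}\label{wedgesum}
\pi_m(S^n\vee Y)=\pi_m(S^n)+(q\vee1)_*\pi_m(P^n\vee Y).
\end{equation}
The map $q\vee1$ covers $q$ with respect to the projections onto the first summands. On the homotopy fibres of these projections it induces
\[
1\wedge(\Omega q)^+:Y\wedge(\Omega P^n)^+\to Y\wedge(\Omega S^n)^+ .
\]
This is a map of Moore wedges, and it is onto in homology by the Bott--Samelson theorem. By Lemma \ref{wedge}(c) it is onto on homotopy groups. This gives (\ref{wedgesum}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
The first claim is the content of Propositions \ref{inj} and \ref{surj}. If $n$ is odd, then $N$ has a vector field without zeros, and so $\delta(f_2,f_2)=0$. Hence
\[
\delta(f_1,f_2)=\delta([f_1]-[f_2],0)=\delta(g\circ x,0).
\]
Now apply Lemma \ref{delta}, Propositions \ref{nielsen} and \ref{inj}, and (K1).
\end{proof}

Fundamental groups can be introduced by taking connected sums.

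\begin{prop}\label{sum}
Let $n\geqslant5$, and suppose that $x\in\pi_m(S^n)$ satisfies $px=0$ and $x\notin q_*\pi_m(P^n)$. Let a finite group $G$ act smoothly and freely on $S^n$. Then there is a map $f:S^m\to N(n,p)\,\#\,(S^n/G)$, factoring through $x$, with $N^\#(f,*)=0$ and $MCC(f,*)=\#G$.
\end{prop}

\begin{proof}
The universal cover $N'$ of the target is a connected sum of $\#G$ copies of $N=N(n,p)$, with suitable orientations. Thus $N_0'$ is equivalent to a wedge of copies of $N_0$, and the top cell is attached by the sum of the corresponding classes $\pm\alpha$. This sum is annihilated by $p$. Hence there is a map $g':S^n\to N'$ of degree $p$.

Let $c:(N',N_0')\to(N,N_0)$ be the degree one collapse onto the first summand. The classes $c\circ g'$ and $g$ have the same degree, so they differ by an element of $i_*\pi_n(N_0)$. The projection $N_0'\to N_0$ has a right homotopy inverse. We can therefore alter $g'$ so that $c\circ g'=g$.

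If $g'\circ x$ could be deformed into $N_0'$, then $g\circ x$ could be deformed into $N_0$, contrary to Proposition \ref{inj}. So $(g'\circ x,*)$ is not loose. On the other hand, $N^\#(g'\circ x,*)=0$ by Proposition \ref{nielsen}.

Let $f$ be the composite of $g'\circ x$ with the covering projection. By (\ref{cover}) we have $N^\#(f,*)=0$. For any pair homotopic to $(f,*)$, all $\#G$ of the disjoint closed sets in (\ref{cover}) are nonempty. Hence $MCC(f,*)\geqslant\#G$, and equality holds by (K1).
\end{proof}

\section{Periodic families}

In this section and the next, spaces are localized at $p$. Our aim is to find classes $x$ as in Proposition \ref{sum}.

Let $F_l$ be the homotopy fibre of $q:P^{2l+1}\to S^{2l+1}$. Let $\partial:\Omega S^{2l+1}\to F_l$ be the connecting map, and let $\varepsilon:S^{2l-1}\to\Omega F_l$ be the inclusion of the bottom cell. Since $\pi_{2l}(P^{2l+1})=\Z/p$, we have $\Omega\partial\circ E^2\sim\varepsilon\circ[p]$. We use the following theorem of Cohen, Moore and Neisendorfer (\cite{CMN1,CMN2} for $p\geqslant5$, \cite{N1} for $p=3$; see also \cite{N2}).

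\begin{thm}\label{cmn}
The map $\varepsilon$ has a left homotopy inverse such that the composite
\[
\varphi:\Omega^2S^{2l+1}\xrightarrow{\Omega\partial}\Omega F_l\longrightarrow S^{2l-1}
\]
has the following property: $E^2\circ\varphi$ is homotopic to the $p$-th power map of $\Omega^2S^{2l+1}$. Moreover, $p^l$ annihilates the $p$-torsion in $\pi_*(S^{2l+1})$.
\end{thm}

In particular, $\varphi_*:\pi_m(S^{2l+1})\to\pi_{m-2}(S^{2l-1})$ vanishes on $q_*\pi_m(P^{2l+1})$.

We also need $v_1$-periodic homotopy groups (\textit{cf.} \cite{D}). Put $t=2p-2$ and $\pi_k(X;\Z/p^e)=[S^{k-1}\cup_{p^e}e^k,X]$. Inverting the Adams selfmaps of the Moore spaces yields groups $v_1^{-1}\pi_k(X;\Z/p^e)$. The groups $V_k(X):=v_1^{-1}\pi_k(X;\Z/p)$ are naturally periodic in $k$, with period $t$. One defines
\[
v_1^{-1}\pi_{k-1}(X)=\operatorname{colim}_e\,v_1^{-1}\pi_k(X;\Z/p^e),
\]
using the maps of Moore spaces which have degree $1$ on the bottom cell. These constructions commute with looping, and there is a natural exact sequence
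\begin{equation}\label{uct}
0\to v_1^{-1}\pi_k(X)/p\to V_k(X)\to v_1^{-1}\pi_{k-1}(X)\xrightarrow{\ p\ }v_1^{-1}\pi_{k-1}(X).
\end{equation}
Thompson's calculation (\cite{Th}; see also \cite{D}) states that
\begin{equation}\label{thompson}
v_1^{-1}\pi_{2l+1+k}(S^{2l+1})\cong
\begin{cases}\Z/p^{\min(l,\,1+\nu_p(s))}&\text{if $k=ts-2$ or $ts-1$, $s\in\Z$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\nu_p$ is the $p$-adic valuation.

\begin{prop}\label{family}
Let $l\geqslant2$ and $m=2l-1+ts$, where $s$ is sufficiently large and prime to $p$. Then there is a class $x\in\pi_m(S^{2l+1})$ with $px=0$ and $\varphi_*(x)\neq0$.
\end{prop}

\begin{proof}
Write $A_l(s)=v_1^{-1}\pi_{2l-1+ts}(S^{2l+1})$. The map $\varphi$ induces homomorphisms $A_l(s)\to A_{l-1}(s)$.

First take $s=p^l$. Then these two groups are cyclic of orders $p^l$ and $p^{l-1}$. The composite $E^2\circ\varphi$ is multiplication by $p$ on $A_l(s)$, so its image has order $p^{l-1}$. Hence $\varphi$ is onto for this value of $s$.

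By (\ref{uct}) and (\ref{thompson}), for every $s$ the groups $A_l(s)/p$ and $A_{l-1}(s)/p$ are naturally identified with $V_{2l-1+ts}(S^{2l+1})$ and $V_{2l-3+ts}(S^{2l-1})$. Periodicity now shows that $\varphi$ is onto modulo $p$ for every $s$. If $s$ is prime to $p$, both groups have order $p$, because $l\geqslant2$. Therefore
\begin{equation}\label{iso}
\varphi:A_l(s)\xrightarrow{\ \cong\ }A_{l-1}(s)\cong\Z/p\qquad\text{if }p\nmid s .
\end{equation}

The group $V_{m+1}(S^{2l+1})$ is finite and, by periodicity, independent of $s$. So for all large $s$ each of its elements is represented by a map $P^{m+1}\to S^{2l+1}$. By (\ref{uct}) we can choose such a map $\xi$ whose image in $A_l(s)$ is nonzero. Let $x$ be the restriction of $\xi$ to the bottom sphere $S^m$. Then $px=0$.

Let $\xi':P^{m-1}\to S^{2l-1}$ be the composite of the double adjoint of $\xi$ with $\varphi$. By (\ref{iso}) it has nonzero image in $A_{l-1}(s)$. Suppose that $\varphi_*(x)=0$. Then $\xi'=z\circ q$ for some $z\in\pi_{m-1}(S^{2l-1})$. The map from the mod $p^l$ Moore space to $P^{m-1}$ which has degree $1$ on the bottom cell has degree $p^{l-1}$ on the top cell. Since $p^{l-1}z=0$ by Theorem \ref{cmn}, the image of $\xi'$ in $\pi_{m-1}(S^{2l-1};\Z/p^l)$ is zero. For large $s$ the homomorphism to $A_{l-1}(s)$ factors through this group. This is a contradiction.
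\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
Write $n'=2l+1$, so that $l\geqslant2$. Proposition \ref{family} gives a class $x'\in\pi_m(S^{n'})$ of order $p$ which does not lift to $P^{n'}$. If $n$ is odd, apply Proposition \ref{sum} to $x=x'$.

If $n$ is even, the James--Hopf invariant $H:\pi_m(S^n)\to\pi_m(S^{2n-1})$ is split surjective at $p$. Choose $x\in\pi_m(S^n)$ of order $p$ with $H(x)=x'$. Suppose that $x=q\circ y$. The map $q:P^n\to S^n$ is the suspension of $q:P^{n-1}\to S^{n-1}$. By the naturality of $H$, the class $x'$ is then the image of $H(y)$ under
\[
\Sigma(q\wedge q):\ \Sigma P^{n-1}\wedge P^{n-1}\to\Sigma S^{n-1}\wedge P^{n-1}=P^{2n-1}\xrightarrow{\ q\ }S^{2n-1}.
\]
This contradicts the choice of $x'$. So Proposition \ref{sum} applies again.
\end{proof}

\section{Kervaire invariants}

\begin{proof}[Proof of Theorem \ref{kervaire}]
Let $m\leqslant2lp-1$. By Theorem \ref{reduction} we must decide which $x\in\pi_m(S^{2l+1})$ with $px=0$ lift to $P^{2l+1}$.

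At $p$ the pair $(\Omega^2S^{2l+1},S^{2l-1})$ is $(2lp-3)$-connected, and the Hurewicz homomorphism gives
\begin{equation}\label{rel}
\pi_{2lp-2}(\Omega^2S^{2l+1},S^{2l-1})\cong H_{2lp-2}(\Omega^2S^{2l+1};\Z/p)\cong\Z/p .
\end{equation}
Hence $x=E^2y$ for some $y\in\pi_{m-2}(S^{2l-1})$. The obstruction to lifting $x$ is
\[
\Omega\partial\circ E^2\circ y=\varepsilon\circ[p]\circ y=\varepsilon\circ(py).
\]
By Theorem \ref{cmn} the homomorphism $\varepsilon_*$ is injective. Therefore
\begin{equation}\label{lift}
x=E^2y\ \text{ lifts to }P^{2l+1}\iff py=0 .
\end{equation}
If $m<2lp-1$, then $E^2$ is injective on $\pi_{m-2}(S^{2l-1})$. So $px=0$ implies $py=0$, and the first claim follows.

Now let $m=2lp-1$. There is no element of mod $p$ Hopf invariant one for $l\geqslant2$. Thus the boundary homomorphism maps the group (\ref{rel}) injectively to $\pi_{m-2}(S^{2l-1})$.

Let $\bar x:P^{m+1}\to S^{2l+1}$ extend $x$. Its double adjoint can be deformed to a map of pairs
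\[
(P^{m-1},S^{m-2})\to(\Omega^2S^{2l+1},S^{2l-1})
\]
which restricts to $y$. The top cell then defines an element of (\ref{rel}) with boundary $py$. So $py\neq0$ if and only if the double adjoint of $\bar x$ is nontrivial on $H_{2lp-2}(-;\Z/p)$.

This happens if and only if $\mathcal P^l$ acts nontrivially in the mapping cone of $\bar x$. (This is the homological form of the Kervaire invariant problem, \textit{cf.} \cite{Se} and \cite[Section 2]{Am}. The generator of $H^{2lp-2}(\Omega^2S^{2l+1};\Z/p)$ is the transpotence of the bottom class of $\Omega S^{2l+1}$, and so it detects the functional operation $\mathcal P^l$.) By (\ref{lift}), $x$ lifts precisely when its Kervaire invariant vanishes.

Finally, every stable map from $P^{2lp}$ to $S^{2l+1}$ desuspends at $p$, because the pair $(\Omega^\infty\Sigma^\infty S^{2l+1},S^{2l+1})$ is $(2(l+1)p-3)$-connected at $p$. So every stable solution of the strong Kervaire invariant problem occurs on $S^{2l+1}$.
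\end{proof}

\begin{proof}[Proof of Example \ref{seventeen}]
Take $p=l=3$. The $3$-primary component of $\pi_{15}(S^5)$ is $\Z/9$, and that of $\pi_{17}(S^7)$ is $\Z/3$, generated by $\beta_1$ (\textit{cf.} \cite{T}). So $\beta_1=E^2y$ for an element $y$ of order $9$. By (\ref{lift}), $\beta_1$ does not lift to $P^7$. Apply Proposition \ref{sum} with a lens space $S^7/(\Z/k)$.
\end{proof}

\section{Wecken theorems}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{roots} it remains to establish the Wecken property for $n\leqslant4$. If $m<n$, all pairs are loose by general position, and they are also loose if $N=\mathbb R$. For $N=S^1$, $S^2$ and $\mathbb{RP}^2$ the claim follows from Theorems 1.5 and 1.9 of \cite{KR}, because the Wecken condition of that paper holds for $n=1,2$. By (K2) we may now assume that $n=3$ or $4$, $m\geqslant n$, and that $N$ is closed with finite fundamental group $\pi$. There are three cases.

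\emph{Case 1: $\wt N$ is a homotopy sphere.} This is always so when $n=3$. Here $\wt N_0$ is contractible. For the manifold $\wt N$ we therefore have $F\simeq\Omega\wt N$, and $\delta(-,0)$ is injective. By Corollary \ref{Hspace}, $(S^m,\wt N)$ has the Wecken property. So assume $\pi\neq1$.

If no summand $N^\#(\wt f_1,\gamma\wt f_2)$ in (\ref{cover}) vanishes, then $N^\#(f_1,f_2)=\#\pi$, and we are done by (K1). Otherwise some pair $(\wt f_1,\gamma\wt f_2)$ is loose. For $1\neq\gamma'\in\pi$ the pair $(\gamma'\gamma\wt f_2,\gamma\wt f_2)$ has no coincidences. The injectivity of $\delta(-,0)$ gives $\wt f_1\sim\gamma'\gamma\wt f_2$, and hence $f_1\sim f_2$. Now (K3) applies: if $n=3$ then $\chi(N)=0$, and if $n=4$ then $E$ is injective because $S^3$ is an $H$-space.

\emph{Case 2: $n=4$ and $H_2(\wt N;\Z)\cong\Z$.} Every selfdiffeomorphism of $\wt N$ has Lefschetz number $1$ or $3$. So $\pi=1$. Consider the circle bundle over $N$ whose Euler class generates $H^2(N;\Z)$. Its total space is a homotopy $5$-sphere. Over $N_0\simeq S^2$ its total space is equivalent to $S^3$. Hence $F$ is the homotopy fibre of a nullhomotopic map $S^3\to S^5$. Thus $F\simeq S^3\times\Omega S^5$ is an $H$-space, and Corollary \ref{Hspace} applies.

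\emph{Case 3: $n=4$ and $H_2(\wt N;\Z)$ has rank at least $2$.} The top cell of such a simply connected $4$-manifold is inert, so that $\pi_m(\wt N_0)\to\pi_m(\wt N)$ is onto (\textit{cf.} \cite{BT} and \cite[Example 11.7]{H}). We can choose the ball removed from $\wt N$ so that it contains a whole fibre of the covering. Then $\pi_m(N_0)\to\pi_m(N)$ is onto as well, and all pairs are loose by (K2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
By (K2) we may assume that $N$ is closed. Suppose first that the algebra $H^*(N;\Q)$ needs at least two generators. Then $i_*\otimes\Q$ is onto, by the theorem of Halperin and Lemaire \cite{HL}. Hence $\delta(f_1,0)$ and, by symmetry, $\delta(0,f_2)$ have finite order.

Otherwise $F$ is rationally an $H$-space. If $N$ is a rational homology sphere, then $F$ is rationally equivalent to $\Omega N$. In the remaining case $H^*(N;\Q)=\Q[a]/(a^{h+1})$, where $h\geqslant2$ and $a$ has even degree $d$. The homotopy fibres of $N_0$ and $N$ over $K(\Q,d)$ are then rational spheres, and $F$ is rationally equivalent to $S^{dh-1}\times\Omega S^{d(h+1)-1}$. So $E\otimes\Q$ is injective on $\pi_*(F)\otimes\Q$.

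In either situation, $E\delta(f_1,f_2)=0$ implies that $\delta(f_1,f_2)$ has finite order. The claim follows from Lemma \ref{delta}.
\end{proof}

\end{document}
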